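# Decomposition of multilocal operators of arbitrary spin into operators of definite twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlocal operators which carry an arbitrary tensor or spinor representation, and which depend on any number of independent points, are decomposed into operators of definite geometric twist in any dimension $d\ge3$. Up to finitely many local terms, which are also determined, every twist component is an explicit differential operator applied to $d-1$ consecutive collinear twist components averaged over light-cone frames. The twist series converges for analytic matrix elements. A light-ray operator of spin $s$ has $2s+1$ twists, each given by local terms and one integral along the ray with an elementary kernel. For fields on a line off the light-cone every twist is a finite sum of spherical means of such operators. The results are made explicit for QCD operators.

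## 1 Introduction

The light-cone (LC) expansion [1, 2] describes hard scattering processes through nonlocal operators such as

$$O_\Gamma(\kappa_1x,\kappa_2x)=\bar\psi(\kappa_1x)\,\Gamma\,U(\kappa_1x,\kappa_2x)\,\psi(\kappa_2x),\tag{1.1}$$

where $U$ is a straight phase factor. Power corrections require a much larger class. The separation $x$ leaves the light-cone, additional fields bring additional indices, and for transverse momentum dependent (TMD) distributions the fields do not lie on a single ray.

Two notions of twist order these operators. The *geometric* twist $\tau$ is dimension minus Lorentz spin [3]. It is Lorentz invariant, but it is defined through the reduction of local operators of arbitrarily high rank. The *collinear* twist $t$ is dimension minus the spin projection on a light-like direction, and is the operator counterpart of the dynamical twist of Ref. [4]. It is read off from a Taylor expansion about a light ray, but it depends on a frame.

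Geyer, Lazar and Robaschik [5] decomposed the operators (1.1) on the light-cone with respect to geometric twist, for scalars, vectors and antisymmetric tensors in $d=4$. They also asked how the two notions of twist are related.

The aim of this paper is to solve the decomposition problem for all representations, all twists, all $d\ge3$ and any number of points. The solution is at the same time a general answer to that question. Let $O^{[t]}$ be the collinear twist components of an operator of dimension $\Delta$. In four dimensions we find

$$O^{{\rm tw}\,\tau}=\big[2(N+\Delta-\tau+1)^2-1-C_1\big]\,\big\langle O^{[\tau]}-2O^{[\tau-1]}+O^{[\tau-2]}\big\rangle+\text{local terms}.\tag{1.2}$$

Here $N$ counts the degree in the coordinates, $C_1$ is the quadratic Casimir operator and $\langle\cdots\rangle$ is the average over frames. The formula has the same form for every index structure. Its exact version in $d$ dimensions, including the finitely many local terms, is eq. (3.7). For fields on a straight line we also obtain the representations (3.13) and (3.16), which use only real Minkowski arguments.

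Let us compare this with earlier work. The method of Ref. [5] was extended to general second rank tensors on the cone [6]. Off the cone it was extended to all twists of totally symmetric operators [7] and of vector operators [8]. The most general treatment known to us is that of Eilers [9]. His algorithm applies in principle to tensors of any rank in any dimension, and it is worked out for low rank. It concerns functions of a single vector $x$, and the resummation to nonlocal operators is explicitly left aside there.

In $d=4$ the spinor technique of Ref. [10] enabled Moos and Vladimirov [11] to extract the twist-2 and twist-3 parts of quark TMD operators; for recent treatments of further operators see [12]. The two notions of twist were related for particular distributions in Ref. [13], and traceless projectors for tensors of a given rank were constructed in Ref. [14].

The two group theoretical ingredients used below are known. One is the restriction of an orthogonal character to a single plane, studied by Gorin and Panova [15] and related to discrete splines by Olshanski [16]. The other is the Capelli polynomial of the orthogonal group, see Molev and Nazarov [17]. What is new, to our knowledge, is that together they yield twist projectors which can be summed over all ranks at once.

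Section 2 contains the group theory and Section 3 the main results. Section 4 treats QCD operators. The two ingredients are derived in Appendices A and B.

## 2 Irreducible representations of the Lorentz group and their boost weights

Finite dimensional representations of the Lorentz group continue analytically to those of the compact group $G={\rm Spin}(d)$. We therefore regard Minkowski space and Euclidean space as real slices of $\mathbb C^d$, and we put

$$r=[d/2],\qquad \nu=d/2-1,\qquad \rho_i=d/2-i .$$

We need four facts. The first two are standard [18].

**(1)** An irreducible representation has a highest weight $\underline m=(m_1,\dots,m_r)$, whose entries are all integer or all half-odd. Its spin is $m_1$; for $d=4$ this equals $j_++j_-$. The numbers $l_i=m_i+\rho_i$ obey

$$l_1=m_1+\nu>0,\qquad l_1>|l_2|>\dots>|l_r| .\tag{2.1}$$

All entries of all weights are bounded in modulus by $m_1$. The harmonic polynomials of degree $n$ form the representation $(n,0,\dots,0)$. In its product with a representation $V$, every highest weight is $(n,0,\dots,0)$ plus a weight of $V$.

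**(2)** By a *frame* we mean a pair $\zeta=(e+if)/\sqrt2$, $\bar\zeta=(e-if)/\sqrt2$, with $e,f$ orthonormal in Euclidean space. Then $\zeta^2=\bar\zeta^2=0$, $\zeta\bar\zeta=1$ and $x=(\bar\zeta x)\zeta+x_\perp+(\zeta x)\bar\zeta$. The boost generator $K$ of the frame is fixed by

$$K\zeta=\zeta,\qquad K\bar\zeta=-\bar\zeta,\qquad Kx_\perp=0 .$$

In the representation $\underline m$ it has the eigenvalues $\kappa=-m_1,-m_1+1,\dots,m_1$. Let $E_\kappa$ be the corresponding projectors, and let $w(\kappa)=w(-\kappa)$ be the multiplicity of $\kappa$ divided by $\dim\underline m$.

A rotation of the frame conjugates $E_\kappa$. By Schur's lemma the normalized invariant average over frames is therefore

$$\langle E_\kappa\rangle=w(\kappa)\,\mathbf 1 .\tag{2.2}$$

**(3)** Define

$$D(y)=\prod_{i=1}^r(y-l_i^2),\qquad Q(u)=\frac{2}{(d-2)!}\,u^{d-2r}D'(u^2).\tag{2.3}$$

Then (see Appendix A)

$$(z^{1/2}-z^{-1/2})^{d-2}\sum_\kappa w(\kappa)z^\kappa=\sum_{i=1}^r\frac{z^{l_i}+(-1)^dz^{-l_i}}{Q(l_i)} .\tag{2.4}$$

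**(4)** The coefficients of $D$ are Casimir operators. Let $J_{\mu\nu}$ be the generators, normalized to $x_\mu\partial_\nu-x_\nu\partial_\mu$ on scalar functions. With antisymmetrization of unit weight put

$$W_{\mu_1\dots\mu_{2k}}=(2k-1)!!\,J_{[\mu_1\mu_2}\cdots J_{\mu_{2k-1}\mu_{2k}]},\qquad C_k=\frac{(-1)^k}{(2k)!}\,W_{\mu_1\dots\mu_{2k}}W^{\mu_1\dots\mu_{2k}},$$

so that $C_0=1$ and $C_1=-\frac12J_{\mu\nu}J^{\mu\nu}$. In every irreducible representation (see Appendix B)

$$D(y)=\sum_{k=0}^r(-1)^kC_k\prod_{i=k+1}^r(y-\rho_i^2).\tag{2.5}$$

We use (2.5) to define $D$ and $Q$ as operators in reducible representations.

Now let $u-l_1$ be an integer and consider

$$\vartheta(u)=Q(u)\sum_{a=0}^{d-2}(-1)^a\binom{d-2}{a}\,w(u-\nu+a).\tag{2.6}$$

The sum is the coefficient of $z^u$ on the left hand side of (2.4). Comparison with the right hand side gives

$$\vartheta(u)=\sum_{i=1}^r\delta_{u,|l_i|}\qquad\text{for }u>0 .\tag{2.7}$$

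Thus $\vartheta(u)$ tests whether $u$ is one of the $|l_i|$, and it does so with a normalization that is the same for all Young patterns. This is why the symmetry classes need not be treated separately.

## 3 Twist decomposition of nonlocal operators

We proceed in three steps:

- first, we expand the operator about a light ray, which gives its collinear twist components;
- second, we average over frames and use (2.7) to isolate one geometric twist;
- finally, for fields on a straight line, we derive equivalent formulas with real arguments.

Let $O(X)$, $X=(x_1,\dots,x_b)$, be a covariant nonlocal operator of canonical dimension $\Delta$. Its free indices span an irreducible representation $V$ of spin $s$; a reducible $V$ is treated summand by summand. Explicit factors of the coordinates are allowed and count with dimension $-1$. For any number of fields at points $\kappa_ix$ we may take $b=1$.

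As in Ref. [5], twist is defined through the Taylor expansion

$$O=\sum_{n\ge0}O_n,\qquad NO_n=nO_n,\qquad N=\sum_{c=1}^b(x_c\partial_c).\tag{3.1}$$

All identities below hold term by term in this expansion. Convergence is treated in 3.1 (C).

The coefficients of $O_n$ are local operators of dimension $\Delta+n$. By covariance, reducing them is the same as reducing the space of $V$-valued polynomials under

$$(gO)(X)=g_V\,O(g^{-1}X),\qquad J_{\mu\nu}=L_{\mu\nu}+\Sigma_{\mu\nu},\qquad L_{\mu\nu}=\sum_c(x_{c\mu}\partial_{c\nu}-x_{c\nu}\partial_{c\mu}),\tag{3.2}$$

where $g_V$ and $\Sigma_{\mu\nu}$ act on $V$. The operator $O^{{\rm tw}\,\tau}$ is the sum over $n$ of the irreducible components of $O_n$ with $m_1=\Delta+n-\tau$. Equivalently, these are the components on which

$$l_1=u_\tau,\qquad u_\tau:=N+\Delta-\tau+\nu .\tag{3.3}$$

Since $n+s-m_1$ is a non-negative integer, the possible twists are $\tau_0,\tau_0+1,\dots$ with $\tau_0=\Delta-s$.

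### 3.1 Multilocal operators

(A) *The projectors.* In a given frame put

$$x(\epsilon)=(\bar\zeta x)\zeta+\epsilon\,x_\perp+\epsilon^2(\zeta x)\bar\zeta .$$

The collinear twist components are defined by

$$\epsilon^{\Delta+K_V}\,O\big(x_1(\epsilon),\dots,x_b(\epsilon)\big)=\sum_{t\ge\tau_0}\epsilon^t\,O^{[t]}(X),\tag{3.4}$$

with $O^{[t]}=0$ for $t<\tau_0$. Thus $O^{[t]}$ contains at most $t-\tau_0$ derivatives of $O$, taken at the points $(\bar\zeta x_c)\zeta$ of one light ray.

Because $x(\epsilon)=\epsilon^{1-K}x$, the left hand side of (3.4) equals $\epsilon^{\Delta+N+K}O$, with $K$ taken in the representation (3.2). Hence $O_n^{[t]}=E_{t-\Delta-n}O_n$. On an irreducible component of $O_n$, eq. (2.2) and the evenness of $w$ give

$$\big\langle O_n^{[\tau-a]}\big\rangle=w(u_\tau-\nu+a)\,O_n .\tag{3.5}$$

We now define

$$\mathcal N_\tau O=Q(u_\tau)\sum_{a=0}^{d-2}(-1)^a\binom{d-2}{a}\big\langle O^{[\tau-a]}\big\rangle .\tag{3.6}$$

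By (2.3) and (2.5), $Q(u_\tau)$ is a differential operator with polynomial coefficients, of order at most $d-2$. The rank $n$ enters only through $N$, so (3.6) acts directly on the nonlocal operator and nothing remains to be resummed.

*For every $d\ge3$, every $V$, every $b$ and every twist $\tau$,*

$$\boxed{\;O^{{\rm tw}\,\tau}=\mathcal N_\tau\prod_{\tau_0\le\tau'<\tau}\big(1-\mathcal N_{\tau'}\big)\,O\;}\tag{3.7}$$

To prove this, take an irreducible component of degree $n$. By (3.5) and (2.6), $\mathcal N_\tau$ multiplies it by $\vartheta(u_\tau)$. The right hand side of (3.7) therefore multiplies it by

$$\vartheta(u_\tau)\prod_{u=u_\tau+1}^{n+s+\nu}\big(1-\vartheta(u)\big).$$

Recall that $l_1\le n+s+\nu$ and that $l_1-u_\tau$ is an integer. By (2.1) and (2.7) there are three cases.

- If $u_\tau>l_1$, the first factor vanishes.
- If $u_\tau<l_1$, the product contains the factor $1-\vartheta(l_1)=0$.
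- If $u_\tau=l_1$, all factors equal one.

In view of (3.3) this proves (3.7).

Eq. (3.3) also shows that each twist component obeys the invariant differential equation

$$D(u_\tau^2)\,O^{{\rm tw}\,\tau}=0 .\tag{3.8}$$

For a scalar function of one vector we have $l_1^2=(N+\nu)^2-x^2\square$ and $l_i=\rho_i$ for $i\ge2$. At lowest twist, (3.8) then reduces to the harmonicity condition of Refs. [2, 5].

(B) *The local terms.* The product in (3.7) affects only finitely many local operators:

*The difference $O^{{\rm tw}\,\tau}-\mathcal N_\tau O$ vanishes for $\tau=\tau_0$. Otherwise it is a polynomial of degree at most $2(\tau-\tau_0)-2$, and for $b=1$ of degree at most $\tau-\tau_0-1$.*

Indeed, put $\delta=\tau-\tau_0$ and $j=u_\tau-\nu=n+s-\delta$. By (2.7), a component can contribute to the difference only if $j<0$ or if $u_\tau=|l_i|$ for some $i\ge2$.

The first case requires $n\le\delta-1$. In the second, $|l_i|\le|m_2|+\nu-1$ gives $j\le|m_2|-1$. Every weight $\mu$ of the polynomial space obeys $|\mu_1|+|\mu_2|\le n+2s$. Hence $|m_2|\le n/2+s$, and $n\le2\delta-2$ follows. For $b=1$, fact (1) gives $|m_2|\le s$, and hence $n\le\delta-1$.

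(C) *Convergence.* Let $\mathcal U\subset(\mathbb C^d)^b$ be a domain which is mapped into itself by $SO(d)$ and by $X\to zX$, $|z|\le1$.

*If a matrix element of $O$ is holomorphic in $\mathcal U$, so are its twist components. Eq. (3.7) holds throughout $\mathcal U$, and $\sum_\tau O^{{\rm tw}\,\tau}$ converges to $O$ geometrically on compact subsets.*

Any compact subset lies in a compact set $B\subset\mathcal U$ with the same invariances, and $\gamma^{-1}B\subset\mathcal U$ for some $\gamma<1$. Take a $G$-invariant norm on $V$ and the supremum norm on $B$. Then $G$ acts isometrically, and Cauchy's estimate gives $\|O_n\|\le C\gamma^n$.

The projector onto type $\underline m$ is $\dim\underline m\int_Gdg\,\overline{\chi_{\underline m}(g)}\,g$, where $\chi_{\underline m}$ is the character. Its norm is at most $(\dim\underline m)^2$. The number of types with $m_1\le n+s$ and their dimensions grow polynomially in $n$. The double series over $n$ and $\tau$ thus converges absolutely. Twist $\tau$ requires $n\ge\tau-\Delta$, so $\|O^{{\rm tw}\,\tau}\|\le C'\gamma_1^{\,\tau}$ for any $\gamma_1\in(\gamma,1)$.

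Finally, $O^{[t]}$ is a Cauchy integral of (3.4) over $|\epsilon|=1$, where $x\to x(\epsilon)$ is a rotation times a phase. Hence $\mathcal N_\tau$ is continuous on the holomorphic functions in $\mathcal U$, and (3.7) extends from polynomials to these functions.

### 3.2 Light-ray operators

Let $b=1$ and restrict $O$ to the cone $\tilde x^2=0$. The operators $N$ and $J_{\mu\nu}$ are tangent to the cone, and the polynomials of degree $n$ on it form the representation $(n,0,\dots,0)$. By fact (1), the components of $O_n$ obey

$$l_1=n+k+\nu,\quad k\in\{-s,\dots,s\};\qquad |l_i|\in Y\quad(i\ge2),\tag{3.9}$$

where $Y$ is the set of non-negative numbers among $s+\nu-1,\ s+\nu-2,\dots$. Hence only the $2s+1$ twists $\tau=\Delta-k$ survive.

For a generic $V$-valued function all of them occur. To see this, multiply (2.4) for $(n,0,\dots,0)$ by ${\rm tr}_Vz^K$. For large $n$ each power $z^{n+k+\nu}$ has a nonzero coefficient. Applying (2.4) to the constituents of the product shows that one of them has $|l_i|=n+k+\nu$, and (3.9) forces $i=1$.

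For $s=0$ there is nothing to decompose, so let $s>0$. We introduce the polynomial

$$P_k(y;n)=\prod_{v\in Y}(y-v^2)\prod_{k'\ne k}\big(y-(n+k'+\nu)^2\big),$$

where $k'$ runs through $-s,\dots,s$, and the operator

$$\mathcal M_k=\sum_{i=1}^rP_k(l_i^2;N)=[y^{-1}]\;P_k(y;N)\,\frac{D'(y)}{D(y)} .\tag{3.10}$$

Here $[y^{-1}]$ denotes the coefficient in the expansion about $y=\infty$. Since $D$ is monic, $\mathcal M_k$ is a polynomial in $N,C_1,\dots,C_r$. It is thus a differential operator on the cone.

By (3.9) the terms with $i\ge2$ in (3.10) vanish. The term $i=1$ vanishes unless the twist is $\Delta-k$, and then it equals

$$R_k(n)=(-1)^{s-k}(s+k)!\,(s-k)!\prod_{v\in Y}(u^2-v^2)\prod_{k'\ne k}(2u+k'-k),\qquad u=n+k+\nu .\tag{3.11}$$

If a component of twist $\Delta-k$ has $n<s-k$, then $u=l_1\in Y$ and $R_k(n)=0$. Consequently

$$\mathcal M_kO=\sum_{n\ge s-k}R_k(n)\,O_n^{{\rm tw}(\Delta-k)} .$$

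The zeros of the first product in (3.11) lie at $n\le s-k-1$, and those of the second at $n\le(s-k)/2-\nu$. All of them lie to the left of $s-k$. Partial fractions therefore give, for $n\ge s-k$,

$$\frac1{R_k(n)}=\int_0^1\frac{d\lambda}{\lambda}\,\mathcal K_k(\lambda)\,\lambda^n,\qquad \mathcal K_k(\lambda)=\sum_{\rm poles}\operatorname*{Res}_{z}\frac{\lambda^{-z}}{R_k(z)} .\tag{3.12}$$

Summing over $n$ we obtain *the twist decomposition of an arbitrary light-ray operator,*

$$\boxed{\;O^{{\rm tw}(\Delta-k)}(\tilde x)=\int_0^1\frac{d\lambda}{\lambda}\,\mathcal K_k(\lambda)\,(\mathcal M_kO)(\lambda\tilde x)+\sum_{n<s-k}O_n^{{\rm tw}(\Delta-k)}(\tilde x)\;}\tag{3.13}$$

The last sum has at most $2s$ terms, which are given by (3.7).

The kernel depends on $V$ only through $s$, and it is elementary. The zeros of the second product in (3.11) are simple and lie at $u\ne0$. Those of the first are simple, except for a possible double zero at $u=0$. Hence the poles in (3.12) are at most double, and they lie at integer or half-odd $z$. It follows that *for any spin and any dimension, $\mathcal K_k$ is at most linear in $\ln\lambda$, with Laurent polynomials in $\sqrt\lambda$ as coefficients.*

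### 3.3 Operators on a straight line off the light-cone

We keep $b=1$ and let $x$ be arbitrary. Write $O=\sum_q(x^2)^qh_q$ with $\square h_q=0$. The harmonic operator $h_q$ has dimension $\Delta+2q$, and $x^2$ is invariant. Therefore $O^{{\rm tw}\,\tau}=\sum_q(x^2)^qh_q^{{\rm tw}\,\tau}$. By (3.9) only the terms with $|\tau-\Delta-2q|\le s$ contribute.

For harmonic $h$ of degree $n$ one has $\square(x^2)^qh=4q(n+q+\nu)(x^2)^{q-1}h$. Iterating this relation and restricting to the cone gives

$$\square^qO=4^q\,q!\,(N+\nu+1)_q\,h_q\qquad\text{at }x^2=0,\tag{3.14}$$

where $(a)_q$ is the Pochhammer symbol.

A harmonic function is recovered from the cone by the classical spherical mean for the wave equation. For real timelike $x$ let

$$(\mathcal Af)(x)=\int d\eta\;f\Big(\tfrac12\big(x+\sqrt{x^2}\,\eta\big)\Big),\qquad \eta x=0,\quad\eta^2=-1,$$

with the normalized measure on this sphere $S^{d-2}$. The argument of $f$ is real and light-like. For harmonic $h$ of degree $n$,

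$$\mathcal Ah=\frac{(\nu)_n}{(2\nu)_n}\,h .\tag{3.15}$$

Indeed, $h\mapsto(\mathcal Ah)(x)$ is invariant under the stabilizer $SO(d-1)$ of $x$. Up to a factor, evaluation at $x$ is the only such functional [18]. To find the factor, take $h=(px)^n$ with $p^2=0$. It is then the $n$-th moment of $y=(1-\cos\theta)/2$ with the normalized weight $[y(1-y)]^{\nu-1}$, which is $(\nu)_n/(2\nu)_n$.

Combining (3.14) and (3.15) we find that *off the cone every twist is a sum of at most $s+1$ spherical means of light-ray operators,*

$$\boxed{\;O^{{\rm tw}\,\tau}=\sum_{q\ge0,\ |\tau-\Delta-2q|\le s}\mathcal B_q\,[\square^qO]^{{\rm tw}\,\tau},\qquad \mathcal B_q=\frac{(x^2)^q}{4^qq!}\,\gamma_q(N)\,\mathcal A\;}\tag{3.16}$$

Here $[\square^qO]^{{\rm tw}\,\tau}$ is given by (3.13) with $\Delta\to\Delta+2q$, and

$$\gamma_q(n)=\frac{\Gamma(\nu)}{\Gamma(2\nu)}\,(n+\nu)\,\frac{\Gamma(n+2\nu)}{\Gamma(n+\nu+q+1)} .\tag{3.17}$$

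This is a polynomial in $n$ times a beta integral. For $d=4$ we have $\gamma_0=N+1$ and

$$\gamma_q(N)f(x)=\frac{N+1}{(q-1)!}\int_0^1d\lambda\,\lambda(1-\lambda)^{q-1}f(\lambda x),\qquad q\ge1 .$$

In contrast to the off-cone formulas of Ref. [5], no infinite series in $x^2$ and $\square$ appears. Spacelike $x$ is reached by analytic continuation, or directly by (3.7).

## 4 Applications to QCD operators and their matrix elements

In this Section $d=4$. Then $Q(u)=2u^2-1-C_1$ and $Q(l_1)=l_1^2-l_2^2$, so that (3.6) becomes (1.2). The average runs over the oriented planes $(e,f)$, which form $S^2\times S^2$.

### 4.1 The vector operator with independent end points

Consider $O_\mu=\bar\psi(x_1)\gamma_\mu U\psi(x_2)$, for which $\Delta=3$ and $s=1$. The phase factor may follow any polygon, for instance a finite staple; its corners are then further arguments $x_c$. Let

$$\nabla=\sum_c(x_{c\perp}\partial_c),\qquad\nabla'=\sum_c(\zeta x_c)(\bar\zeta\partial_c).$$

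The derivatives act only on the arguments of $O$, which are afterwards set equal to $(\bar\zeta x_c)\zeta$. From (3.4),

$$\begin{aligned}O^{[2]}_\mu&=\bar\zeta_\mu(\zeta O),\qquad O^{[3]}_\mu=O_{\perp\mu}+\bar\zeta_\mu\nabla(\zeta O),\\ O^{[4]}_\mu&=\zeta_\mu(\bar\zeta O)+\nabla O_{\perp\mu}+\bar\zeta_\mu\big(\tfrac12\nabla^2+\nabla'\big)(\zeta O).\end{aligned}$$

The local operators have rank $n+1$, so $n+1-m_1-|m_2|$ is even and non-negative. Twist 2 therefore has $m_2=0$, and twist 3 has $|m_2|=1$. The same bound shows that the exceptional cases of 3.1 (B) do not occur for $\tau=2,3$, and occur for $\tau=4$ only at $n\le1$.

At $n=0$ the eigenvalue of $\mathcal N_4$ is $-4(\frac14-1+\frac14)=2$. At $n=1$ direct evaluation gives

| $\underline m$ | $C_1$ | $w(0),\,w(1),\,w(2)$ | $\mathcal N_2$ | $\mathcal N_3$ | $\mathcal N_4$ |
|---|---|---|---|---|---|
| $(2,0)$ | 8 | $1/3,\ 2/9,\ 1/9$ | 1 | 0 | 0 |
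| $(1,\pm1)$ | 4 | $1/3,\ 1/3,\ 0$ | 0 | 1 | 1 |
| $(0,0)$ | 0 | $1,\ 0,\ 0$ | 0 | 0 | 1 |

This agrees with (2.7), and the middle row shows why the product in (3.7) is needed. We obtain, for arbitrary positions,

$$\begin{aligned}O^{\rm tw2}&=(N+2)^2\big\langle O^{[2]}\big\rangle,\\ O^{\rm tw3}&=N(N+2)\big\langle O^{[3]}-2O^{[2]}\big\rangle,\\ O^{\rm tw4}&=(2N^2-1-C_1)\big\langle O^{[4]}-2O^{[3]}+O^{[2]}\big\rangle-2O_{n=0}-O_{n=1}^{\rm tw3}.\end{aligned}\tag{4.1}$$

### 4.2 Light-ray operators of arbitrary spin

In four dimensions (3.13) can be shortened, and the local terms can be absorbed. Let $V=(s_+,s_-)$. On the cone both orbital spins equal $n/2$, so the total spins are $j_\pm=n/2+k_\pm$ with $|k_\pm|\le s_\pm$. The twist is $\Delta-k_+-k_-$.

The two spin-orbit operators $\Omega_\pm=2\vec L_\pm\cdot\vec S_\pm$ are of first order and have the eigenvalues $k_\pm(n+k_\pm+1)-s_\pm(s_\pm+1)$. Löwdin's product formula [19] gives the projectors

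$$\Pi_{k_+k_-}=\prod_\pm\ \prod_{k'\ne k_\pm}\frac{\Omega_\pm+s_\pm(s_\pm+1)-k'(N+k'+1)}{(k_\pm-k')(N+k_\pm+k'+1)},\qquad k'=-s_\pm,\dots,s_\pm .\tag{4.2}$$

They perform the spinor (anti)symmetrizations used in Refs. [10, 11].

The spin $j_\pm$ occurs only for $n\ge s_\pm-k_\pm$, and the numerator annihilates all lower degrees. The poles lie at $n\le s_\pm-k_\pm-1$. If the numerator is applied first, the denominator thus becomes one convergent integral as in (3.12). Together with (3.16) this gives all twists of gluon, three-quark and quark-gluon operators with open indices.

As an example take $M_{\alpha\beta}=\bar\psi\sigma_{\alpha\beta}U\psi$, whose complete off-cone decomposition was postponed in Ref. [8] and not resummed in Ref. [9]. Here $\Omega=\Omega_++\Omega_-$ acts as

$$(\Omega M)_{\alpha\beta}=-L_\alpha{}^\mu M_{\mu\beta}-L_\beta{}^\mu M_{\alpha\mu}.$$

Its eigenvalues for twist 2, 3, 4 are $n,\ -2,\ -n-2$. The corresponding projectors on the cone are

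$$\begin{aligned}\Pi_2M&=\tfrac12\int_0^1d\lambda\,(1-\lambda)\,\big[(\Omega+2)(\Omega+N+2)M\big](\lambda\tilde x),\\ \Pi_3M&=\tfrac12\int_0^1d\lambda\,\frac{1-\lambda^2}{\lambda}\,\big[(N-\Omega)(\Omega+N+2)M\big](\lambda\tilde x),\\ \Pi_4M&=\tfrac12\int_0^1d\lambda\,\frac{1-\lambda}{\lambda}\,\big[(\Omega-N)(\Omega+2)M\big](\lambda\tilde x).\end{aligned}\tag{4.3}$$

The three weights are those which appear in the trace terms of Section 3.3 of Ref. [5]. Off the cone, eq. (3.16) gives for all $q\ge0$

$$M^{{\rm tw}(2q+2)}=\mathcal B_q\Pi_2\square^qM+\mathcal B_{q-1}\Pi_4\square^{q-1}M,\qquad M^{{\rm tw}(2q+3)}=\mathcal B_q\Pi_3\square^qM,\tag{4.4}$$

where the term with $\mathcal B_{-1}$ is absent.

### 4.3 Matrix elements and conformal operators

Distribution amplitudes represent a matrix element as a superposition of terms $v(X)\exp\big(i\sum_cp_cx_c\big)$ with polynomial $v$. If the momenta range over a compact set, the matrix element is entire. Its twist series then converges everywhere, by 3.1 (C).

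For a single term with constant $v$, eq. (3.4) gives

$$O^{[t]}=e^{iA_0}\sum_{\Delta+\kappa+\alpha+2\beta=t}\frac{(iA_1)^\alpha(iA_2)^\beta}{\alpha!\,\beta!}\,E_\kappa v,\tag{4.5}$$

where

$$A_0=\sum_c(\zeta p_c)(\bar\zeta x_c),\qquad A_1=\sum_cp_{c\perp}x_{c\perp},\qquad A_2=\sum_c(\bar\zeta p_c)(\zeta x_c).$$

Up to local terms, every twist component is therefore an integral over $S^2\times S^2$ of $e^{iA_0}$ times a polynomial. This integral contains the trace terms, and hence the associated mass corrections, to all orders.

None of our projectors acts on the parameters $\kappa_i$ in (1.1). They therefore commute with the integral transformation in the $\kappa_i$ which defines conformal LC operators in Section 4.2 of Ref. [5], and they decompose those operators as well.

## 5 Conclusions and Outlook

We have obtained the geometric twist decomposition in nonlocal form for every tensor or spinor representation, every dimension $d\ge3$ and any number of points, on and off the light-cone. Up to finitely many local operators, geometric twist $\tau$ is determined by the collinear twists $\tau,\dots,\tau-d+2$. In four dimensions these are three, however large $\tau$ is.

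As in Ref. [5], the decomposition is purely group theoretical. We have not used the equations of motion. We have also not separated the total derivatives of lower twist operators from the remaining ones, which needs further input [20]. Renormalized operators with logarithms of $x^2$ are covered only through the local operators in their expansion, and the convergence statement does not apply to them. For TMD distributions the limit of an infinitely long staple must still be taken in (4.1). These problems remain open here.

## Appendix A. Characters on a single plane

We derive eq. (2.4); compare [15, 16]. Let $z_1,\dots,z_r$ be coordinates on a maximal torus, with $z_1=z$ belonging to $K$. Weyl's formula states that the character times the Weyl denominator is an alternating sum of monomials. In these monomials $z_1$ occurs only with the exponents $\pm l_i$.

The denominator is a product over the positive roots. Exactly $d-2$ of them involve the first coordinate, namely $e_1\pm e_i$ for $i\ge2$ and, for odd $d$, also $e_1$. The other factors do not depend on $z_1$, so dividing by them creates no new exponents of $z_1$.

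After this division let $z_2,\dots,z_r\to1$. Each of the $d-2$ remaining factors becomes $z^{1/2}-z^{-1/2}$. With $z=e^\theta$ we conclude that

$$F(\theta)=\big(2\sinh\tfrac\theta2\big)^{d-2}\sum_\kappa w(\kappa)e^{\kappa\theta}$$

is a linear combination of the $e^{\pm l_i\theta}$. It has parity $(-1)^d$, so

$$F=\sum_ic_i\cosh l_i\theta\quad(d=2r),\qquad F=\sum_ic_i\,\frac{\sinh l_i\theta}{l_i}\quad(d=2r+1).\tag{A.1}$$

Since $\sum_\kappa w(\kappa)=1$, we have $F=\theta^{d-2}+O(\theta^d)$. In both cases this means

$$\sum_ic_i\,l_i^{2a}=(d-2)!\;\delta_{a,r-1},\qquad a=0,\dots,r-1 .\tag{A.2}$$

The $l_i^2$ are distinct by (2.1). This Vandermonde system therefore has the unique solution $c_i=(d-2)!/D'(l_i^2)$. Inserting it into (A.1) gives (2.4).

## Appendix B. The Capelli polynomial

We derive eq. (2.5), following the characterization by vanishing properties used in Ref. [17]. Expand

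$$D(y)=\sum_{k=0}^r(-1)^k\,c_k\prod_{i>k}(y-\rho_i^2).\tag{B.1}$$

We show that $c_k$ equals the eigenvalue of $C_k$ for $1\le k\le r$.

(i) *Both have the same leading term.* Comparing powers of $y$ shows that $c_k$ is a symmetric polynomial of degree $k$ in the $l_i^2$. Its leading term is the $k$-th elementary symmetric polynomial.

The operator $C_k$ is $O(d)$-invariant. By Harish-Chandra's theorem its eigenvalue is also a symmetric polynomial in the $l_i^2$. The leading term is found by replacing the Euclidean generators $J_{2a-1,2a}$ by $il_a$ and all other independent generators by zero. This gives the same elementary symmetric polynomial.

(ii) *Both vanish if $m_i=0$ for all $i\ge k$.* In this case $D$ is divisible by $\prod_{i\ge k}(y-\rho_i^2)$. So are the terms of (B.1) with index below $k$. The sum of the remaining terms has lower degree than this divisor and must vanish. Hence $c_k=0$.

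Every such representation occurs in the polynomials of $k-1$ vectors. With Grassmann variables $\xi^\mu$ we have there

$$\tfrac12\,\xi^\mu\xi^\nu J_{\mu\nu}=\sum_{c=1}^{k-1}(\xi x_c)(\xi\partial_c).\tag{B.2}$$

Because $\xi^\mu\xi_\mu=0$, the $2k-2$ quantities $(\xi x_c)$ and $(\xi\partial_c)$ anticommute and have square zero. The $k$-th power of (B.2) therefore vanishes. Its coefficients are proportional to $W_{\mu_1\dots\mu_{2k}}$, so $C_k=0$.

(iii) *The difference is zero.* By (i) it is symmetric and of degree below $k$. It is thus a polynomial in the first $k-1$ power sums of the $l_i^2$. These remain algebraically independent when $l_k,\dots,l_r$ are fixed at $\rho_k,\dots,\rho_r$. By (ii) the difference vanishes for all integers $m_1\ge\dots\ge m_{k-1}\ge0$, and hence it vanishes identically.
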